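# Finite-temperature Fermi-edge singularity for an arbitrary one-electron spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the golden-rule rates for tunneling between a defect level and an electron gas with any one-electron spectrum, allowing arbitrary disorder, arbitrary magnetic field and a contact potential of any strength. The moments of the rates factorize exactly into an exponential, quadratic in the energy-dependent phase shifts, and determinants that obey universal bounds. The exponential defines a running Fermi-edge exponent. Away from two degenerate limits, it fixes the area under the tunneling peak up to a bounded factor at every temperature. The standard lineshape follows as $T\to0$ at almost every Fermi energy in the continuous part of the local density of states, with no smoothness assumed, and we obtain its amplitude.

A defect that captures and emits electrons produces a random telegraph signal, from which the two tunneling rates can be read off directly. Cobden and Muzykantskii [1] found that in silicon transistors these rates follow the finite-temperature form of the Fermi-edge singularity [2–4],

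$$
\gamma_{1,2}=C\,T^{\alpha-1}e^{\mp\epsilon/2T}\,\frac{|\Gamma(\alpha/2+i\epsilon/2\pi T)|^2}{\Gamma(\alpha)},\qquad
\alpha=(1-\theta_1)^2+\sum_{\sigma>1}\theta_\sigma^2 . \tag{1}
$$

Here $\gamma_1$ and $\gamma_2$ are the capture and emission rates, $\epsilon$ is the defect energy, and $\pi\theta_\sigma$ is the phase shift in channel $\sigma$. We set $\hbar=k_B=1$ and measure energies from the Fermi level $E_F$. The derivation of Eq. (1) treats the phase shifts as constants. In a disordered sample, or in a quantizing field, they can vary on every energy scale. In the present work we remove this assumption.

Ohtaka and Tanabe [5] used the Cauchy-determinant form of the many-body overlaps to find the amplitude of the singularity for a smooth band. Later work treated general but energy-independent scattering matrices [6], and band-structure or resonance effects [7]. Studies of disordered hosts have concentrated on the ground-state overlap [8]. The closest general result is Gebert's exact formula for that overlap as a double integral of the phase shift, valid for a rank-one perturbation when $E_F$ lies in a gap [9]. We know of no earlier finite-temperature result that is uniform over all spectra. Two of our tools have precedents: comparing a thermal determinant with an exactly summable one [10], and deducing a universal limit from the boundary behavior of a Green function alone, as is done for orthogonal polynomials [11].

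We consider $g$ independent channels of noninteracting electrons, labeled for instance by spin and valley. With the defect occupied, channel $\sigma$ has an arbitrary one-electron Hamiltonian $h_\sigma$. With the defect empty it has $h'_\sigma=h_\sigma-U_\sigma|v_\sigma\rangle\langle v_\sigma|$, where $U_\sigma>0$ and $v_\sigma$ is a normalized orbital. Electrons tunnel between the defect and $v_1$ with amplitude $\Delta$, treated by the golden rule. We omit $\sigma$ when discussing a single channel.

We start with a finite system. Levels that do not couple to $v$ drop out. The remaining levels $a_i$ of $h$ and $b_i$ of $h'$ interlace, $b_1<a_1<\dots<b_N<a_N$. Let $\xi(E)$ equal 1 on the intervals $(b_i,a_i)$ and 0 elsewhere. Then

$$
D(z)\equiv1-U\langle v|(h-z)^{-1}|v\rangle=\prod_i\frac{z-b_i}{z-a_i}=\exp\int\frac{\xi(E)\,dE}{z-E}. \tag{2}
$$

For an infinite system the first and last expressions still define a function with $0\le\xi\le1$ and $\int\xi\,dE=U$ [12]. The phase shift is $\pi\xi(E)$.

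We fix the zero of $\epsilon$ by detailed balance, $\gamma_1/\gamma_2=e^{-\epsilon/T}$. For a general spectrum the rates are measures in $\epsilon$, so we describe them by the moments

$$
W(s)=\int\gamma_1^{\,s}\gamma_2^{\,1-s}\,d\epsilon\equiv\int e^{-s\epsilon/T}\gamma_2\,d\epsilon,\qquad 0<s<1 . \tag{3}
$$

This Laplace transform determines both rates. Its value at $s=1/2$ is the area under the peak of $\sqrt{\gamma_1\gamma_2}$.

To state the result, we define two smoothed phase shifts in each channel, and from them a running exponent:

$$
\theta_\pm(\omega)=\frac12\int\frac{\omega(\omega\pm E)}{(\omega^2+E^2)^{3/2}}\,\xi(E)\,dE, \tag{4}
$$

$$
\alpha(\omega)=(1-\theta_{1+})(1-\theta_{1-})+\sum_{\sigma>1}\theta_{\sigma+}\theta_{\sigma-}. \tag{5}
$$

If $\xi$ is constant on each side of $E_F$, then $\theta_+$ is its value above $E_F$ and $\theta_-$ its value below.

We also map the energy axis onto $-1<t<1$ by $E=T\sinh u=2Tt/(1-t^2)$, where $t=\tanh(u/2)$. Let $f$ be the Fermi function, and let $t,t'$ be the images of $a,b$. Put

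$$
k(a,b)=f(a)^{1-s}f(b)^s+[1-f(a)]^{1-s}[1-f(b)]^s,\qquad
\kappa(t,t')=\frac{\sqrt{(1+t^2)(1+t'^2)}}{1+tt'}\,k(a,b),
$$

$$
\Phi_s[\xi]=\frac{\det[\kappa(t_i,t'_j)/(t_i-t'_j)]}{\det[1/(t_i-t'_j)]}. \tag{6}
$$

The function $\kappa$ does not depend on $T$. We regard $\xi$ as a function of $t$, and say that it converges weakly when all moments $\int\xi\,t^n dt$ converge. The set of measurable functions with $0\le\xi\le1$ is compact in this sense. Our main result is the exact formula

$$
W(s)=W_0\,\Phi_{1-s}[1-\xi_1]\prod_{\sigma>1}\Phi_s[\xi_\sigma],\qquad
W_0=\frac{\pi\Delta^2T}{U_1}\exp\int_T^\infty[1-\alpha(\omega)]\frac{d\omega}{\omega}, \tag{7}
$$

together with the following three statements.

**(i)** $\Phi_s$ extends to a weakly continuous functional of all $\xi$ with $0\le\xi\le1$, and Eq. (7) then holds for infinite systems too. $\Phi_s$ is positive unless $\xi=1$ almost everywhere. Consequently

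$$
c_-\le W(s)/W_0\le c_+ . \tag{8}
$$

The upper bound always holds. The lower bound holds whenever $\bar\theta_1\ge\eta$ and $\bar\theta_\sigma\le1-\eta$ for $\sigma>1$, where $\eta>0$ and $\bar\theta=[\theta_+(T)+\theta_-(T)]/2$. The positive constants $c_\pm$ depend only on $s$, $g$ and $\eta$. They do not depend on the host, the potential or the temperature.

**(ii)** For constant $\xi=\theta<1$,

$$
\Phi_s[\theta]=G(1+\theta)\,G(1-\theta)\,(2\pi/\sin\pi s)^{\theta^2}, \tag{9}
$$

where $G$ is the Barnes function.

**(iii)** Suppose $E_F$ is a Lebesgue point of each $\xi_\sigma$, meaning that $\omega^{-1}\int_{-\omega}^{\omega}|\xi_\sigma-\theta_\sigma|\,dE\to0$ as $\omega\to0$ for some number $\theta_\sigma$. Almost every energy has this property. If $\theta_1>0$ and $\theta_\sigma<1$ for $\sigma>1$, then Eq. (1) holds as $T\to0$ with $CT^{\alpha-1}$ replaced by

$$
(4\pi)^{\alpha-1}\frac{\Delta^2}{U_1}\prod_\sigma G(1+y_\sigma)G(1-y_\sigma)\;\exp\int_T^\infty[1-\alpha(\omega)]\frac{d\omega}{\omega}. \tag{10}
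$$

Here $y_1=\theta_1-1$ and $y_\sigma=\theta_\sigma$ for $\sigma>1$. The expression (10) equals $T^{\alpha-1+o(1)}$. The rates divided by it converge weakly as measures in $\epsilon/T$.

We first derive Eq. (7) for a finite system. Let $\rho$ and $\rho'$ be the Gibbs states of a channel with Hamiltonians $h$ and $h'$, and let $\psi$ annihilate an electron in $v$. Integrating the golden rule over $\epsilon$ gives

$$
W(s)=2\pi\Delta^2B_1\prod_{\sigma>1}A_\sigma,\qquad
A=\mathrm{Tr}\,\rho^{1-s}\rho'^{\,s},\qquad
B=\mathrm{Tr}\,\rho^{1-s}\psi\,\rho'^{\,s}\psi^\dagger . \tag{11}
$$

With a suitable choice of phases, the eigenvalue equations give $\langle a_i|b_j\rangle=(r_ir'_j)^{1/2}/(a_i-b_j)$. Here $r_i=U|\langle v|a_i\rangle|^2$ and $r'_j=U|\langle v|b_j\rangle|^2$ are the moduli of the residues of $D$ and $1/D$.

The free-fermion trace $A$ is the determinant of $f(h)^{1-s}f(h')^s+[1-f(h)]^{1-s}[1-f(h')]^s$. Writing this operator between the two eigenbases gives

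$$
A=\frac{\det[k(a_i,b_j)/(a_i-b_j)]}{\det[1/(a_i-b_j)]}.
$$

The variable $t$ is useful because

$$
a-b=\frac{2T\,(t-t')(1+tt')}{(1-t^2)(1-t'^2)} .
$$

Thus $k/(a-b)$ differs from $\kappa/(t-t')$ only by row and column factors. Applying Cauchy's product formula to $\det[1/(a_i-b_j)]$ and $\det[1/(t_i-t'_j)]$, we find

$$
A=\Phi_s[\xi]\,e^{-S[\xi]},\qquad
S=\frac12\sum_{x,y}e_xe_y\ln(1+t_xt_y)=\frac12\iint\frac{\xi(t)\xi(t')}{(1+tt')^2}\,dt\,dt'. \tag{12}
$$

Each sum runs over all $2N$ levels, with $e_x=+1$ for the $a_i$ and $e_x=-1$ for the $b_i$.

Since $\sum e_x=0$, we may also write $S=\frac12\sum e_xe_y\ln\cosh[(u_x+u_y)/2]$. At fixed energy $T\partial_Tu=-\tanh u$, so

$$
-T\partial_TS=\frac14\Big(\sum e_x\tanh u_x\Big)^2-\frac14\Big(\sum e_x\,\mathrm{sech}\,u_x\Big)^2=\theta_+(T)\,\theta_-(T).
$$

Similarly $-T\partial_T\int\xi\,du=\theta_+(T)+\theta_-(T)$. Both $S$ and $\int\xi\,du$ vanish as $T\to\infty$. Hence

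$$
S=\int_T^\infty\theta_+\theta_-\frac{d\omega}{\omega},\qquad
\int\xi\,du=\int_T^\infty(\theta_++\theta_-)\frac{d\omega}{\omega}. \tag{13}
$$

To find $B$, add a level $a_0=-\Lambda$ to the first spectrum and a level $b_{N+1}=\Lambda$ to the second. The enlarged sets interlace in the opposite order. They therefore describe a rank-one perturbation with $h$ and $h'$ exchanged, whose shift function is $\xi^\Lambda=1-\xi$ on $(-\Lambda,\Lambda)$ and zero outside. Let $A^\Lambda$ be the corresponding trace.

The function $D$ is multiplied by $(z-\Lambda)/(z+\Lambda)$. As $\Lambda\to\infty$ the old residues are unchanged, while $r_0\simeq2\Lambda$. The new row of the overlap matrix is thus $-(2U/\Lambda)^{1/2}\langle v|b_j\rangle$ to leading order. The Gibbs weights keep $a_0$ filled and $b_{N+1}$ empty, up to exponentially small terms. A Slater determinant containing the new row is therefore $(2U/\Lambda)^{1/2}$ times a matrix element of $\psi^\dagger$, up to sign, and $A^\Lambda\simeq(2U/\Lambda)B$.

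On the other hand, Eq. (12) gives $A^\Lambda=\Phi_{1-s}[\xi^\Lambda]\,e^{-S[\xi^\Lambda]}$, with

$$
S[\xi^\Lambda]=\ln(\Lambda/T)-\int\xi\,du+S[\xi]+o(1).
$$

Using the continuity of $\Phi$, proved next, we obtain

$$
B=\frac{T}{2U}\,\Phi_{1-s}[1-\xi]\,\exp\Big(\int\xi\,du-S[\xi]\Big). \tag{14}
$$

Equations (11)–(14) give Eq. (7).

For continuity, the essential fact is that $\kappa$ is infinitely differentiable on the closed square $[-1,1]^2$. Its denominator vanishes only at the corners $(1,-1)$ and $(-1,1)$, and it obeys $1+tt'\ge\max(1-|t|,1-|t'|)$. Near either corner, each term of $k$ contains a factor that vanishes, with all its derivatives, faster than any power of $1-|t|$ or of $1-|t'|$. Since $\kappa(t,t)=1$, we can expand

$$
\frac{\kappa(t,t')-1}{t-t'}=\sum_{m,n\ge0}c_{mn}P_m(t)P_n(t')
$$

in Chebyshev polynomials, for which $|P_n|\le1$. The sum $\sum|c_{mn}|$ is finite and is controlled by finitely many derivatives of $\kappa$.

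Let $X=\mathrm{diag}(t_i)$, and define a real vector $w$ by

$$
1+w^{\mathsf T}(z-X)^{-1}w=\prod_i\frac{z-t'_i}{z-t_i}=\exp\int_{-1}^1\frac{\xi\,dt}{z-t}. \tag{15}
$$

Then $w^{\mathsf T}w=\int\xi\,dt\le2$, and $X'=X-ww^{\mathsf T}$ has the eigenvalues $t'_j$. The overlaps of the two eigenbases are $w_iw'_j/(t_i-t'_j)$, where $w'_j$ are the components of $w$ in the eigenbasis of $X'$. Equation (6) therefore becomes

$$
\Phi_s[\xi]=\det\Big[1+\sum_{m,n}c_{mn}\,P_m(X)\,ww^{\mathsf T}P_n(X')\Big]. \tag{16}
$$

Each term has trace norm at most $2|c_{mn}|$, whatever the value of $N$. Hence $|\Phi_s|\le\exp(2\sum|c_{mn}|)$.

We now use the standard estimate [12]

$$
|\det(1+K)-\det(1+K')|\le\|K-K'\|_1\,e^{1+\|K\|_1+\|K'\|_1}.
$$

It shows that truncating the sum in Eq. (16) causes an error that tends to zero uniformly in $\xi$. The truncated determinant is a polynomial in the numbers $w^{\mathsf T}X^jw$. By Eq. (15) it is then a polynomial in the moments of $\xi$.

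Every function with $0\le\xi\le1$ is a weak limit of indicator functions of finitely many intervals, and each such indicator comes from a finite system. So $\Phi_s$ has a unique continuous extension, given by the limit of these polynomials. The same estimate shows that $\Phi_s$ depends continuously on $\kappa$, uniformly in $\xi$.

To reach an infinite system, take any finite approximants with the same $U$ whose functions $D(z)$ converge off the real axis. By Eq. (2) their shift functions converge weakly. The integral in $W_0$ converges as well, because $|\theta_\pm(\omega)|\le U/\omega$. Thus $W(s)$ converges, and with it the rates, and Eq. (7) holds in the limit.

We prove (ii) using an equally spaced ladder. The case $\theta=0$ is trivial, so let $0<\theta<1$ and take

$$
a_j=(j+\tfrac12-\nu)d,\qquad b_j=a_j-\theta d,\qquad -L\le j<L .
$$

For the two states with the levels $j<0$ filled, Cauchy's formula and the product representation of $G$ give

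$$
|\langle0|0'\rangle|^2=\prod_{n=1}^{2L-1}\Big(1-\frac{\theta^2}{n^2}\Big)^{\min(n,2L-n)}\simeq G(1+\theta)G(1-\theta)\,(2/L)^{\theta^2}.
$$

Now take an eigenstate $I$ of the first ladder and an eigenstate $J$ of the second, with the same number of electrons. Describe each by its particles and holes relative to the lowest state with that number. Let $\mathcal X$ contain the particle levels of $I$ and the hole levels of $J$. Let $\mathcal Y$ contain the hole levels of $I$ and the particle levels of $J$. Let $n_x=0,1,\dots$ count the distance of level $x$ from the edge of the filled sea. As $L\to\infty$, Cauchy's formula gives

$$
\left|\frac{\langle I|J\rangle}{\langle0|0'\rangle}\right|\to
\prod_{x\in\mathcal X}\frac{(1+\theta)_{n_x}}{n_x!}\prod_{y\in\mathcal Y}\frac{(1-\theta)_{n_y}}{n_y!}\;
\left|\det\frac{\theta d}{x-y}\right|,
$$

where $(x)_n$ is the rising factorial. Up to sign, these are the known matrix elements [13] of the vertex operator

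$$
\exp\Big(\theta\sum_{m>0}\frac{\mathcal J_{-m}}{m}\Big)\exp\Big(-\theta\sum_{m>0}\frac{\mathcal J_m}{m}\Big),
$$

whose density modes obey $[\mathcal J_m,\mathcal J_n]=m\,\delta_{m,-n}$.

The limit $L\to\infty$ may be taken term by term in the thermal sum for $A/|\langle0|0'\rangle|^2$. Indeed, its terms are positive. The upper bound on $\Phi_s$, with the estimate of $S$ given below, bounds the same sum at temperature $2T$ uniformly in $L$. The tail at temperature $T$ is therefore uniformly small.

The trace now factorizes over oscillators. With $q=e^{-d/T}$, mode $m$ contributes

$$
\exp\Big[\frac{\theta^2}{m}\,\frac{q^{ms}+q^{m(1-s)}-2q^m}{1-q^m}\Big].
$$

Including the sum over electron number, we find

$$
\frac{A}{|\langle0|0'\rangle|^2}\to
\Big[\frac{\Gamma_q(s)\Gamma_q(1-s)}{1-q}\Big]^{\theta^2}\frac{\Theta(\nu+s\theta)}{\Theta(\nu)^{1-s}\,\Theta(\nu+\theta)^s},\qquad
\Theta(x)=\sum_{n\in\mathbb Z}q^{n^2/2-nx}, \tag{17}
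$$

where $\Gamma_q$ is the $q$-gamma function.

To estimate $S$, compare the ladder with the function equal to $\theta$ on $|E|<Ld$ and zero elsewhere. The difference has an antiderivative of size $O(d)$. Integration by parts in Eq. (4) then shows that the two values of $\theta_\pm(\omega)$ differ by $O(d/\omega)$. Equations (12) and (13) give

$$
S=\theta^2\ln(Ld/T)+O(d/T)
$$

for large $L$. Finally let $d\to0$. The ladder tends weakly to the constant $\theta$, the ratio of theta functions tends to 1, and $\Gamma_q(s)\Gamma_q(1-s)\to\pi/\sin\pi s$. Substituting in $\Phi_s=Ae^{S}$ gives Eq. (9).

It remains to prove positivity in (i). Certainly $\Phi_s\ge0$, because $A>0$ for finite systems. Suppose that $\Phi_s[\xi]=0$. We show that $\Phi_s$ must then vanish for the same $\xi(E)$ at every temperature and Fermi energy.

Keep the variable $t$ fixed, replace $f$ by $1/(1+e^{\varphi})$ in $k$, and call the result $\Phi_s[\xi;\varphi]$. Take $\varphi=E/T+\lambda\chi(E)$, where $\chi$ is real, smooth and compactly supported, and $|\mathrm{Im}\,\lambda|\,\max|\chi|<\pi/2$. For a finite system, $\Phi_s[\xi;\varphi]$ is a nonzero multiple of

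$$
\det\big[e^{-(1-s)\varphi(h)}+e^{s\varphi(h')}\big].
$$

This determinant cannot vanish, since both terms have positive-definite Hermitian parts.

The estimates following Eq. (16) are locally uniform in $\lambda$. For general $\xi$, therefore, $\Phi_s[\xi;\varphi]$ is a locally uniform limit of zero-free analytic functions of $\lambda$. By Hurwitz's theorem, a zero at $\lambda=0$ forces it to vanish identically, and in particular at $\lambda=1$.

Now choose any $T'>0$ and $\mu'$. Let $\chi$ be $(E-\mu')/T'-E/T$ times a smooth cutoff function of $E/R$. As $R\to\infty$, $\kappa$ converges with all its derivatives, because the Fermi tails stay uniformly exponential. Hence $\Phi_s[\xi;(E-\mu')/T']=0$.

By Eq. (12), this quantity differs from $\Phi_s[\xi]$, defined with temperature $T'$ and Fermi energy $\mu'$, only by the exponential of a difference between two values of $S$. That difference is bounded independently of $\xi$. This follows from Eq. (13), since $\theta_\pm$ are bounded and shifting the Fermi energy changes them by $O(\mu'/\omega)$. So $\Phi_s[\xi]$ vanishes for all $T'$ and $\mu'$.

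Unless $\xi=1$ almost everywhere, we can take $\mu'$ to be a Lebesgue point with value $\theta<1$ and let $T'\to0$. Continuity then gives $\Phi_s[\theta]=0$, contradicting Eq. (9). Thus $\Phi_s$ is positive. The conditions on $\bar\theta_\sigma$ select compact sets that exclude $\xi_1=0$ and $\xi_\sigma=1$, so the lower bound in Eq. (8) follows. This completes (i).

Statement (iii) is now immediate. At a Lebesgue point, each $\xi_\sigma$ tends weakly to $\theta_\sigma$ as $T\to0$. Also $\alpha(\omega)\to\alpha$ as $\omega\to0$, because the kernel in Eq. (4) is bounded by a multiple of the Poisson kernel. Equations (7) and (9) give

$$
W(s)/W_0\to(2\pi/\sin\pi s)^\alpha\prod_\sigma G(1+y_\sigma)G(1-y_\sigma).
$$

Compare this with the standard integral

$$
\int e^{(1/2-s)x}\,\frac{|\Gamma(\alpha/2+ix/2\pi)|^2}{\Gamma(\alpha)}\,dx=\frac{4\pi^2}{(2\sin\pi s)^\alpha}.
$$

The continuity theorem for Laplace transforms then yields Eq. (1) with the amplitude (10). For $\alpha=0$ the lineshape is a delta function.

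As a check, take $g=1$ and $U\to0$, with local density of states $n_0$. Then $\theta_1\simeq Un_0$ and $G(2-\theta_1)G(\theta_1)\simeq\theta_1$. We recover the noninteracting rate $\gamma_1=2\pi\Delta^2n_0f(\epsilon)$.

These results bear on the two-state systems that Ref. [1] attributed to depleted regions. Where the local density of states has a nonzero absolutely continuous part, $D(E+i0)$ is not real, so $0<\xi<1$ almost everywhere and (iii) applies. Where all states are localized, $D(E+i0)$ is real almost everywhere, so $\xi$ is 0 or 1. The only case then meeting the conditions of (iii) is $\theta_1=1$ with all other $\theta_\sigma=0$. It has $\alpha=0$ and a peak much narrower than $T$, which is the two-state limit. In the remaining cases $W/W_0\to0$. For almost every $E_F$, an intermediate limiting exponent therefore requires extended states.

At an exceptional Fermi energy, the products in Eq. (5) cannot be replaced by squares. Suppose each channel has a local density of states proportional to $|E|^{-r}$ near $E_F$, with $0<r<1$. Equation (2) gives $\xi\to(1\mp r)/2$ as $E\to0^\pm$. The area under the peak then scales as $T^{\alpha+o(1)}$ with $\alpha=g(1-r^2)/4$, whatever the strength of the potential.

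Finally we turn to a magnetic field, whose effect on the rates was left open in Ref. [1]. Equations (7) and (8) apply at any field and for any broadening of the Landau levels. Sharp, high Landau levels are modeled by the infinite ladder with $d=\omega_c$, as in the bosonized treatment of Ref. [14]. Since $1-\xi_1$ is again a ladder, Eq. (17) gives, up to a factor independent of $s$,

$$
W(s)\propto[\Gamma_q(s)\Gamma_q(1-s)]^{\alpha}\prod_\sigma\frac{\Theta(\nu_\sigma+sy_\sigma)}{\Theta(\nu_\sigma)^{1-s}\,\Theta(\nu_\sigma+y_\sigma)^s},\qquad q=e^{-\omega_c/T}.
$$

Here $\nu_\sigma$ locates $E_F$ within the ladder of channel $\sigma$.

In conclusion, the finite-temperature Fermi-edge singularity does not require a smooth spectrum. For any host the tunneling rates are given by Eq. (7), and the running exponent (5) controls their temperature dependence within the bounds (8). We have assumed weak tunneling, noninteracting host electrons, and a rank-one potential in each independent channel. The constant $c_-$ is obtained by compactness, and we have not evaluated it.

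---

[1] D. H. Cobden and B. A. Muzykantskii, Phys. Rev. Lett. **75**, 4274 (1995); arXiv:cond-mat/9605020.

[2] G. D. Mahan, Phys. Rev. **163**, 612 (1967); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

[3] G. Yuval and P. W. Anderson, Phys. Rev. B **1**, 1522 (1970).

[4] K. A. Matveev and A. I. Larkin, Phys. Rev. B **46**, 15337 (1992).

[5] K. Ohtaka and Y. Tanabe, Rev. Mod. Phys. **62**, 929 (1990).

[6] D. A. Abanin and L. S. Levitov, arXiv:cond-mat/0405383; B. Braunecker, arXiv:cond-mat/0510680.

[7] V. Janiš, arXiv:cond-mat/9606071; V. V. Mkhitaryan and M. E. Raikh, arXiv:1005.0873.

[8] Y. Gefen, R. Berkovits, I. V. Lerner and B. L. Altshuler, Phys. Rev. B **65**, 081106(R) (2002); S. Kettemann, arXiv:1606.02243.

[9] M. Gebert, arXiv:1705.02796.

[10] O. Gamayun, N. Iorgov and Yu. Zhuravlev, SciPost Phys. **10**, 070 (2021).

[11] B. Eichinger, M. Lukić and B. Simanek, arXiv:2108.01629.

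[12] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chaps. 3 and 11.

[13] K. K. Kozlowski and J. M. Maillet, arXiv:1501.07711, Sec. 1.

[14] H. Westfahl Jr., A. O. Caldeira, D. Baeriswyl and E. Miranda, arXiv:cond-mat/9710284.
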